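\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsthm,amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Urrutia's Ray Problem for Convex Sets in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Urrutia asked for the smallest number $\tau$ such that every family of $n$ pairwise disjoint compact convex sets in $\R^d$ admits a point from which no ray meets more than $\tau$ of the sets. Fulek, Holmsen, and Pach proved that $\tau\le (dn+1)/(d+1)$, and that in the plane this is optimal up to an additive constant. We show that $\tau\geq\lfloor dn/(d+1)\rfloor-d$, which answers the question up to an additive error of $d+1$ in every dimension. Our construction cuts an arrangement of hyperplanes down to disjoint pieces. We also solve the problem asymptotically for balls and, more generally, for fat bodies of arbitrary sizes. For these, the answer is $2n/3+o(n)$ in every dimension $d\geq 2$.
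\end{abstract}

\section{Introduction}\label{sec:introduction}

Many results in combinatorial geometry assert that a finite configuration has a point that is central in all directions at once. The model for them is Rado's centerpoint theorem \cite{Rado}: for any $n$ points in $\R^d$ there is a point $q$ such that each closed half-space containing $q$ contains at least $n/(d+1)$ of them.

When the objects are larger than points, it is natural to test centrality with rays. Rousseeuw and Hubert \cite{RH1,RH2} did this for hyperplanes. The \emph{regression depth} $\text{RD}(A,q)$ of a point $q$ in an arrangement $A$ is the least number of hyperplanes that a ray starting at $q$ meets or is parallel to. Amenta, Bern, Eppstein, and Teng \cite{Amenta} showed that a point of regression depth at least $|A|/(d+1)$ always exists; see also \cite{Mizera,Karasev2008}. Here we think of the objects as disjoint obstacles, and we look for a point from which no ray has to pass through too many of them.

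\begin{definition}
Let $\C$ be a finite family of non-empty compact convex sets in $\R^d$. The ray number $r(\C,q)$ of a query point $q$ is the largest number of members of $\C$ met by a single closed ray starting at $q$. We write $\tau_d(n)$ for the maximum of $\min_{q} r(\C,q)$ over all families $\C$ of $n$ pairwise disjoint such sets.
\end{definition}

The problem of determining $\tau_d(n)$ is due to Urrutia (see \cite{FHP}). Fulek, Holmsen, and Pach \cite{FHP} proved that $\tau_d(n)\le (dn+1)/(d+1)$. They also found families of $n$ disjoint segments, and of $n$ disjoint disks, in the plane for which every point has ray number at least $2n/3-2$. Karasev \cite{Karasev2011} later proved Tverberg-type theorems for rays. To our knowledge, the leading constant in $\tau_d(n)$ has not been determined for any $d\geq3$.

The difficulty lies in the disjointness. The fraction $1/(d+1)$ is optimal for regression depth, but hyperplanes cross each other. Nor do the planar examples lift by taking prisms, as these can be viewed from far away along their axis. We show that disjointness nevertheless does not lower the constant.

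\begin{theorem}\label{thm:main}
For all integers $d\geq 2$ and $n\geq 2$ there is a family $\C$ of $n$ pairwise disjoint $(d-1)$-dimensional simplices in $\R^d$ such that
\[
r(\C,q)\geq \left\lfloor \frac{dn}{d+1}\right\rfloor-d\qquad\text{for every } q\in\R^d .
\]
The members of $\C$ can be chosen arbitrarily close to facets of one regular $d$-simplex.
\end{theorem}

Together with the bound of Fulek, Holmsen, and Pach, this gives the following.

\begin{corollary}\label{cor:main}
For all $d\geq2$ and $n\geq 2$ we have $\left\lfloor \frac{dn}{d+1}\right\rfloor-d\le\tau_d(n)\le\frac{dn+1}{d+1}$.
\end{corollary}

A slight thickening turns the simplices of Theorem \ref{thm:main} into disjoint convex bodies, but these are very thin. In the plane thinness is not needed, since disks are as bad as segments. It is therefore natural to ask what happens in higher dimensions for balls, or for bodies that resemble them.

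\begin{definition}
A convex body $K\subset\R^d$ is $\gamma$-fat if it contains a ball of radius $\diam(K)/\gamma$.
\end{definition}

Fulek, Holmsen, and Pach treated fat bodies of roughly equal size. We make no assumption on the sizes, and we find that the constant does not depend on the dimension.

\begin{theorem}\label{thm:fat}
For every $d\geq2$ and $\eps>0$ there is a constant $C=C(d,\eps)$ with the following property. For every family $\C$ of $n$ pairwise disjoint $\gamma$-fat convex bodies in $\R^d$, there is a point $q$ with
\[
r(\C,q)\le\left(\frac23+\eps\right)n+C\gamma^d .
\]
\end{theorem}

\begin{theorem}\label{thm:balls}
For all $d\geq2$ and $n\geq1$ there is a family $\C$ of $n$ pairwise disjoint balls in $\R^d$ such that $r(\C,q)\geq(2n-2d-1)/3$ for every $q\in\R^d$.
\end{theorem}

Thus Urrutia's question has different answers for balls and for general convex sets as soon as $d\geq 3$.

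For the upper bounds we use an idea of Schnider and Sober\'on \cite{SS}. They replace each hyperplane of an arrangement by its point nearest to the query point, which turns regression depth into the Tukey depth of a point set that moves with the query. In Section \ref{sec:dual} we apply this to convex sets, where it gives an inequality in place of an identity. In Section \ref{sec:trim} we prove Theorem \ref{thm:main} by cutting a suitable arrangement down to disjoint pieces. In Section \ref{sec:fat} the same correspondence, averaged over a sphere of query points, gives one step in the proof of Theorem \ref{thm:fat}. Theorem \ref{thm:balls} is proved in Section \ref{sec:balls}.

\section{From convex sets to point sets and arrangements}\label{sec:dual}

For a non-empty closed convex set $K$ and a point $q$, let $\pi_K(q)$ be the point of $K$ nearest to $q$. It depends continuously on $q$. Following \cite{SS}, we call the multiset
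\[
\C^*_q:=\{\pi_K(q)\mid K\in\C\}
\]
the \emph{dual of $\C$ at $q$}. The standard characterization of the nearest point gives the following.

\begin{observation}\label{obs:dual}
Let $q\notin K$, and let $\nu$ be the unit vector pointing from $q$ to $\pi_K(q)$.
\begin{enumerate}
\item Every $x\in K$ satisfies $\langle x-q,\nu\rangle\geq\dist(q,K)$.
\item If a ray with direction $u$ starts at a point $p$ with $|p-q|<\dist(q,K)$ and meets $K$, then $\langle u,\nu\rangle>0$.
\item If $K$ is a hyperplane, then the ray from $q$ with direction $u$ meets $K$ if and only if $\langle u,\nu\rangle>0$.
\end{enumerate}
\end{observation}

Recall that the Tukey depth $\text{TD}(S,q)$ is the least number of points of $S$ in a closed half-space that contains $q$. Taking $p=q$ in the second item, we see that a point $q$ outside all members of $\C$ satisfies
\begin{equation}\label{eq:dual}
|\C|-r(\C,q)\geq\text{TD}(\C^*_q,q).
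\end{equation}
If $\C$ is replaced by an arrangement of hyperplanes, then the third item gives equality, and both sides equal the regression depth of $q$.

Inequality \eqref{eq:dual} suggests looking for a point that is a centerpoint of its own dual. This leads to the known upper bound. We include the short proof for completeness; fixed point arguments of this kind go back to \cite{Amenta,Mizera,FHP}.

\begin{lemma}[Fulek, Holmsen, and Pach \cite{FHP}]\label{lem:upper}
For $n\geq2$ we have $\tau_d(n)\le(dn+1)/(d+1)$.
\end{lemma}

\begin{proof}
Let $\C$ consist of $n$ disjoint compact convex sets, and let $Q$ be the convex hull of their union. Take $\delta>0$ smaller than half the distance between any two members, and give $\pi_K(q)$ the weight $w_K(q):=\min\{1,\dist(q,K)/\delta\}$. At most one weight is less than $1$, so the total weight is at least $n-1$. For $q\in Q$, let $Z(q)$ be the set of all $z\in Q$ such that
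\[
\sum_{K:\ \langle\pi_K(q)-z,\,u\rangle\le0}w_K(q)\geq\frac{n-1}{d+1}\qquad\text{for every unit vector }u .
\]
This set is non-empty by the centerpoint theorem for weighted points. For fixed $u$ the sum is a non-decreasing function of $\langle z,u\rangle$, so $Z(q)$ is convex. The sum is also upper semicontinuous in $(q,z)$, so $Z$ has a closed graph. By Kakutani's theorem \cite{Kakutani}, there is a point $q\in Z(q)$.

Consider the ray from $q$ with direction $u$. A set of positive weight does not contain $q$. Hence, by Observation \ref{obs:dual}, the ray misses every set that contributes a positive amount to the sum for $z=q$. It therefore misses at least $(n-1)/(d+1)$ sets.
\end{proof}

\section{A first lower bound: trimming an arrangement}\label{sec:trim}

To show that Lemma \ref{lem:upper} is almost tight, we begin with an arrangement in which every point has regression depth at most about $n/(d+1)$. We then keep only a small convex piece of each hyperplane, in such a way that the rays witnessing the low depth still cross the pieces. This works if all the crossings take place very close to $d+1$ fixed points, and on a different scale for each hyperplane. The use of rapidly changing scales is in the spirit of the stretched grid of Bukh, Matou\v{s}ek, and Nivasch \cite{BMN}.

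We identify $\R^d$ with the hyperplane $\{x\in\R^{d+1}\mid x_0+\dots+x_d=1\}$, and we read the indices of the coordinates modulo $d+1$. The standard basis vectors $e_0,\dots,e_d$ are the vertices of a regular simplex $\Delta$. Choose
\[
0<\eps_1\le\frac1{8(d+2)},\qquad \eps_{t+1}:=\eps_t^{(d+2)^2},\qquad \eta_t:=4(d+2)\eps_t .
\]
For $t=1,\dots,n$ define
\[
f_t(x):=x_t+\eps_t x_{t+1}+\eps_t^2x_{t+2}+\dots+\eps_t^d x_{t+d},\qquad h_t:=\{x\mid f_t(x)=0\}.
\]
The hyperplane $h_t$ passes just outside the facet of $\Delta$ opposite to $e_t$. The property of the cyclic order that we need is
\begin{equation}\label{eq:cyclic}
f_t(e_{l+1})=\eps_t\, f_t(e_l)\qquad\text{whenever } t\not\equiv l+1 \pmod{d+1}.
\end{equation}
Finally, let
\[
\Delta_t:=\{x\mid x_j\geq-\eta_t\text{ for all }j\},\qquad K_t:=h_t\cap\Delta_t .
\]

\begin{lemma}\label{lem:disjoint}
The sets $K_1,\dots,K_n$ are pairwise disjoint $(d-1)$-dimensional simplices. As $\eps_1\to0$, the set $K_t$ converges to the facet of $\Delta$ opposite to $e_t$.
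\end{lemma}

\begin{proof}
Let $s<t$ and $x\in\Delta_t$. Some coordinate of $x$ is at least $1/(d+1)$, the other $d$ coordinates are at least $-\eta_t$, and all coefficients of $f_s$ lie in $[\eps_s^d,1]$. Since $\eps_t\le\eps_s^{d+3}$, we get
\[
f_s(x)\geq\frac{\eps_s^d}{d+1}-d\eta_t\geq\eps_s^d\left(\frac1{d+1}-4d(d+2)\eps_s^3\right)>0 .
\]
Thus $h_s$ misses $\Delta_t$, and so $K_s\cap K_t=\emptyset$.

The set $\Delta_t$ is a simplex with vertices $v_j=(1+(d+1)\eta_t)e_j-\eta_t(1,\dots,1)$. With $\sigma:=1+\eps_t+\dots+\eps_t^d\in[1,d+1]$ we have
\[
f_t(v_{t+i})=(1+(d+1)\eta_t)\,\eps_t^{\,i}-\sigma\eta_t\qquad\text{for }0\le i\le d .
\]
This is positive for $i=0$. For $i\geq1$ it is at most $\frac{d+3}{2}\eps_t-\eta_t<0$, because $\eta_t\le 1/2$. So $h_t$ strictly separates $v_t$ from the other vertices, and $K_t$ is a $(d-1)$-simplex with one vertex on each edge of $\Delta_t$ at $v_t$. As $\eps_1\to0$ we have $v_j\to e_j$ and $f_t(x)\to x_t$, which gives the last statement.
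\end{proof}

Now fix a query point $q$. The value $f_t(q)$ is the sum of the $d+1$ \emph{terms} $f_t(e_j)q_j$. Let $T_t>0$ be the largest absolute value of a term. We call the index $t$ \emph{exceptional} if at least two terms have absolute value at least $T_t/(2d)$. If $t$ is not exceptional, then the $d$ smaller terms add up to less than $T_t/2$ in absolute value, and hence
\begin{equation}\label{eq:nocancel}
|f_t(q)|\geq T_t/2 .
\end{equation}

\begin{lemma}\label{lem:exceptional}
For every point $q$, at most $d$ indices are exceptional.
\end{lemma}

\begin{proof}
We define a multigraph on the $d+1$ coordinates. For each exceptional $t$, pick two coordinates $j\neq j'$ whose terms have absolute value at least $T_t/(2d)$, and join them by an edge with label $t$. Both $q_j$ and $q_{j'}$ are non-zero, so we may define the length of this edge as $\bigl|\log|q_j|-\log|q_{j'}|\bigr|$.

Write $\Lambda_t:=\log(1/\eps_t)$, and note that $\log(2d)\le\Lambda_1$. The two terms differ in absolute value by a factor of at most $2d$, and their coefficients are distinct members of $\{1,\eps_t,\dots,\eps_t^d\}$. The length of the edge with label $t$ therefore lies between $\Lambda_t-\Lambda_1$ and $(d+1)\Lambda_t$.

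Suppose that there is a cycle, possibly of length two, and let $t\geq 2$ be its largest label. The cycle has at most $d$ other edges, and their labels are smaller than $t$. By the triangle inequality,
\[
\Lambda_t-\Lambda_1\le d(d+1)\Lambda_{t-1}.
\]
This contradicts $\Lambda_t=(d+2)^2\Lambda_{t-1}$. So the multigraph is a forest on $d+1$ vertices, and it has at most $d$ edges.
\end{proof}

It remains to choose the ray. We aim at the vertex of $\Delta$ that follows the largest coordinate of $q$ in the cyclic order.

\begin{lemma}\label{lem:ray}
Let $l$ be an index for which $|q_l|$ is maximal. The ray from $q$ through $e_{l+1}$ meets $K_t$ for every non-exceptional $t$ with $t\not\equiv l+1\pmod{d+1}$.
\end{lemma}

\begin{proof}
Put $z:=e_{l+1}$ and $P:=|q_l|$. The coordinates of $q$ sum to $1$, so $P\geq1/(d+1)$. In particular $q\neq z$. The ray consists of the points $z+\lambda(q-z)$ with $\lambda\le1$.

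Let $t$ be as in the statement, and let $\phi:=f_t(q)/f_t(z)$. We have $T_t\geq Pf_t(e_l)$, so \eqref{eq:nocancel} and \eqref{eq:cyclic} give
\[
|\phi|\geq\frac{Pf_t(e_l)}{2f_t(e_{l+1})}=\frac{P}{2\eps_t}\geq2 .
\]
Set $\lambda:=1/(1-\phi)$ and $y:=z+\lambda(q-z)$. Then $f_t(y)=f_t(z)(1+\lambda(\phi-1))=0$, that is, $y\in h_t$. Whatever the sign of $\phi$, we have $|\lambda|\le2/|\phi|\le1$, so $y$ lies on the ray. Moreover, for every coordinate $j$,
\[
|y_j-z_j|\le|\lambda|(P+1)\le 4\eps_t\left(1+\frac1P\right)\le\eta_t .
\]
As $z_j\geq0$, it follows that $y\in\Delta_t$, and hence $y\in K_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\C:=\{K_1,\dots,K_n\}$. By Lemma \ref{lem:disjoint}, this family has the required form. Given $q$, at most $\lceil n/(d+1)\rceil$ indices are congruent to $l+1$, and by Lemma \ref{lem:exceptional} at most $d$ indices are exceptional. By Lemma \ref{lem:ray}, one ray meets all the remaining sets. Thus
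\[
r(\C,q)\geq n-\left\lceil\frac n{d+1}\right\rceil-d=\left\lfloor\frac{dn}{d+1}\right\rfloor-d. \qedhere
\]
\end{proof}

Corollary \ref{cor:main} follows from Theorem \ref{thm:main} and Lemma \ref{lem:upper}.

We do not determine the exact value of $\tau_d(n)$. However, a lower bound that holds for all $n$ cannot have an error term much smaller than $d$. Indeed, split $2d$ disjoint compact convex sets into $d$ pairs, and separate each pair strictly by a hyperplane. After a small perturbation, these hyperplanes have a common point. A ray from that point stays in a closed half-space of each hyperplane, so it misses a member of each pair. Hence $\tau_d(2d)\le d$, while Theorem \ref{thm:main} gives $\tau_d(2d)\geq d-2$. We expect the lower bound to be this accurate for larger $n$ as well.

\begin{conjecture}
There is an absolute constant $C$ such that $\tau_d(n)\le\frac{dn}{d+1}-d+C$ for all $n\geq 2d$.
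\end{conjecture}

\section{An upper bound: fat bodies}\label{sec:fat}

In this section we prove Theorem \ref{thm:fat}. We take a smallest ball that meets a third of the bodies, a device familiar from separator theorems for fat objects \cite{SW}, and we put the query point on a much larger concentric sphere. A ray that stays away from the ball misses about a third of the bodies. A ray that comes close to the ball has an almost prescribed direction. The dual at the center of the ball shows that on average such a ray misses about half of the far bodies.

\begin{proof}[Proof of Theorem \ref{thm:fat}]
We may assume that $n\geq4$. Let $k:=\lceil n/3\rceil$, and let $B$ be a smallest closed ball that meets at least $k$ members of $\C$. It exists by compactness, and its radius is positive because $k\geq2$ and the members are disjoint. We normalize so that $B$ is the unit ball centered at the origin.

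Let $L>2$ and $0<\delta<1/2$ be constants, to be chosen in terms of $d$ and $\eps$ only. We call $K\in\C$ \emph{far} if $\dist(0,K)>L$. A body that is not far is \emph{large} if its diameter is at least $\delta$, and \emph{tiny} otherwise. Let $q:=L\theta$, where $\theta$ is a uniformly random unit vector. We treat the three kinds of bodies in turn.

\medskip
\emph{Large bodies.} Shrink a large body towards one of its points in $LB$ until its diameter is $\delta$. The result lies in the body and in $(L+1)B$, and it contains a ball of radius $\delta/\gamma$. These balls are pairwise disjoint. Comparing volumes, the number of large bodies is at most
\[
N:=\bigl(\gamma(L+1)/\delta\bigr)^d .
\]

\emph{Far bodies.} There are at most $n-k$ of them. For a far body $K$, let $\nu_K$ be the unit vector pointing from the origin to $\pi_K(0)$. Suppose that a ray from $q$ passes through a point $b\in2B$ and meets $K$. Since $|q|<\dist(0,K)$, Observation \ref{obs:dual} gives $\langle b-q,\nu_K\rangle>0$, and so $\langle\theta,\nu_K\rangle<2/L$. Let $Y$ be the number of far bodies that satisfy this last inequality. We choose $L$ so large that for a fixed unit vector it holds with probability at most $(1+\eps)/2$. Then
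\[
\mathbb{E}\,Y\le\frac{1+\eps}{2}\,(n-k).
\]

\emph{Tiny bodies.} Call two tiny bodies \emph{distant} if the distance between them is at least $1/2$. Let $X$ be the number of distant pairs that are met by a common line through $q$. The bodies at distance less than $1/2$ from a given tiny body all meet a ball of radius $1/2+\delta<1$. By the choice of $B$, there are fewer than $k$ of them. So if a ray from $q$ meets $m\geq k$ tiny bodies, then each of these is distant from at least $m-k$ of the others, and $X\geq(m-k)^2/2$. Hence every ray from $q$ meets at most $k+\sqrt{2X}$ tiny bodies.

To estimate $X$, fix a distant pair $K,K'$ and points $a\in K$, $b\in K'$. Suppose that $q=(1-\lambda)a'+\lambda b'$ with $a'\in K$ and $b'\in K'$. Both bodies lie in $(L+1)B$ and $|a'-b'|\geq1/2$, so $|\lambda|$ and $|1-\lambda|$ are at most $2(2L+1)$. It follows that $q$ is within distance $4(2L+1)\delta$ of the point $(1-\lambda)a+\lambda b$. As $d\geq2$, the line through $a$ and $b$ lies in a hyperplane. So $q$ belongs to a slab of width $8(2L+1)\delta$ that depends only on the pair. The fraction of the sphere of radius $L$ covered by a slab tends to $0$ with the width, uniformly in the position of the slab. We choose $\delta$ so small that this fraction is at most $\eps^2/4$. Then
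\[
\mathbb{E}\sqrt{2X}\le\sqrt{2\,\mathbb{E}X}\le\frac{\eps n}{2}.
\]

We can now fix $q$ so that $Y+\sqrt{2X}\le(n-k)/2+\eps n$. A ray from $q$ that meets $2B$ meets at most
\[
N+Y+k+\sqrt{2X}\le N+\frac{n+k}{2}+\eps n\le\left(\frac23+\eps\right)n+N+1
\]
bodies. On the other hand, at least $k-N$ of the bodies meeting $B$ are tiny, and these lie in $2B$. So a ray from $q$ that misses $2B$ meets at most $n-k+N\le 2n/3+N$ bodies. Since $N+1\le C\gamma^d$ for a constant $C=C(d,\eps)$, the theorem follows.
\end{proof}

Ray numbers are invariant under affine maps, and by John's theorem every convex body has a $2d$-fat affine image. We thus also get the following.

\begin{corollary}
Let $d\geq 2$ be fixed. Every family of $n$ pairwise disjoint homothetic copies of a convex body in $\R^d$ has a point of ray number at most $2n/3+o(n)$.
\end{corollary}

\section{A second lower bound: balls}\label{sec:balls}

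It remains to show that the constant $2/3$ cannot be lowered in any dimension. For $d=2$ this is due to Fulek, Holmsen, and Pach \cite{FHP}. We use balls of rapidly growing size, each of which looks like a half-space to the smaller ones. Seen from the origin, their dual points lie alternately near two opposite directions, and they all lean slightly towards a third one. A query point then has two good rays. One meets all the balls that are farther out than the query point. The other meets half of those and almost all the rest.

Let $e$ and $w$ be orthogonal unit vectors. Choose unit vectors $\omega_1,\dots,\omega_n\in e^\perp$ with $\langle\omega_j,w\rangle>0$, any $d-1$ of which are linearly independent. For $d=2$ they all equal $w$. By compactness, there is a constant $c\in(0,1)$ such that $\langle\omega_j,w\rangle\geq c$ for all $j$, and such that for every $y\in e^\perp$,
\begin{equation}\label{eq:generic}
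|\langle\omega_j,y\rangle|\geq c|y|\qquad\text{for all but at most $d-2$ indices }j .
\end{equation}

We construct the balls one at a time, starting from $\rho_1:=1$. Given $\rho_j$, choose $\theta_j>0$ with $\theta_j\le1/(4\rho_j)$ and, if $j\geq 2$, with $\theta_j<c\,\theta_{j-1}/8$. Put
\[
a_j:=(-1)^je+\theta_j\omega_j,\qquad\lambda_j:=\frac{16\rho_j}{c\,\theta_j},
\]
and note that $|a_j|\le2$. Every compact subset of an open half-space is contained in a ball that lies in the closed half-space. So there is a ball $B_j$ with
\[
\{x\mid\langle a_j,x\rangle\geq2\rho_j,\ |x|\le2\lambda_j\}\subseteq B_j\subseteq\{x\mid\langle a_j,x\rangle\geq\rho_j\}.
\]
Then choose $\rho_{j+1}$ larger than both $\lambda_j+1$ and $2\max_{x\in B_j}|x|$. All points of $B_j$ have norm at least $\rho_j/2$, so the balls are pairwise disjoint. The first inclusion gives the following.

\begin{observation}\label{obs:hit}
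If $|x|\le\rho_j$ and $v$ is a unit vector with $\langle a_j,v\rangle\geq c\,\theta_j/4$, then $x+\lambda_jv\in B_j$.
\end{observation}

We also need that no direction is almost tangent to many of the balls.

\begin{lemma}\label{lem:tangent}
For every unit vector $v$, at most $d-1$ indices $j$ satisfy $|\langle a_j,v\rangle|<c\,\theta_j/4$.
\end{lemma}

\begin{proof}
Write $v=\alpha e+y$ with $y\in e^\perp$, so that $\langle a_j,v\rangle=(-1)^j\alpha+\theta_j\langle\omega_j,y\rangle$. Suppose that $j$ satisfies both the inequality in the statement and the one in \eqref{eq:generic}. Then $|\alpha|\le2\theta_j\le1/2$, and hence $|y|\geq1/2$. It follows that $|\alpha|\geq c\,\theta_j/2-c\,\theta_j/4=c\,\theta_j/4$. The intervals $[c\,\theta_j/4,2\theta_j]$ are pairwise disjoint, so there is at most one such $j$. At most $d-2$ further indices violate the inequality in \eqref{eq:generic}.
\end{proof}

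\begin{proof}[Proof of Theorem \ref{thm:balls}]
Let $\C:=\{B_1,\dots,B_n\}$ and fix a point $q$. Call an index $j$ \emph{inner} if $|q|\geq\lambda_j+1$, and \emph{outer} if $|q|\le\rho_j$. We have $\rho_j<\lambda_j+1<\rho_{j+1}$. So the inner indices form an initial segment of $\{1,\dots,n\}$, the outer indices form a final segment disjoint from it, and at most one index is neither. If $k$ and $m$ denote the lengths of the two segments, then $k+m\geq n-1$.

Since $\langle a_j,w\rangle\geq c\,\theta_j$, Observation \ref{obs:hit} shows that the ray from $q$ with direction $w$ meets $B_j$ for every outer $j$. Thus
\begin{equation}\label{eq:first}
r(\C,q)\geq m .
\end{equation}

For the second ray, choose $z\in\{e,-e\}$ with $|\langle z-q,e\rangle|\geq1$, and let $v:=(z-q)/|z-q|$. We count the balls met by the ray from $q$ with direction $v$.

If $j$ is outer, then $|\langle v,e\rangle|\geq1/(\rho_j+1)\geq2\theta_j$. If in addition $(-1)^j\langle v,e\rangle>0$, then $\langle a_j,v\rangle\geq\theta_j$, and the ray meets $B_j$ by Observation \ref{obs:hit}. This accounts for at least $(m-1)/2$ balls.

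If $j$ is inner, then $|z-q|\geq\lambda_j$, so both points $z\pm\lambda_jv$ lie on the ray. We have $|z|\le\rho_j$. By Observation \ref{obs:hit}, one of the two points lies in $B_j$, unless $j$ is one of the at most $d-1$ indices in Lemma \ref{lem:tangent}. Altogether,
\begin{equation}\label{eq:second}
r(\C,q)\geq\frac{m-1}{2}+k-(d-1).
\end{equation}
Adding twice \eqref{eq:second} to \eqref{eq:first} gives $3\,r(\C,q)\geq2(k+m)-2d+1\geq2n-2d-1$.
\end{proof}

Theorems \ref{thm:fat} and \ref{thm:balls} determine the answer for balls up to an error of $o(n)$. In the plane the error is bounded, by Lemma \ref{lem:upper}, and we believe that this persists in higher dimensions.

\begin{conjecture}
For every $d\geq3$ there is a constant $C_d$ such that every family of $n$ pairwise disjoint balls in $\R^d$ has a point of ray number at most $2n/3+C_d$.
\end{conjecture}

\end{document}
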